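\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{{\mathbf K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Poin}{\operatorname{Poin}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\spn}[1]{\langle #1\rangle}

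\begin{document}
\title{The Poincar\'e series of M-convex filtrations\\
on rational functions and forms\\
with poles along hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be a finite family of nonzero linear forms over an arbitrary
field. A weight on the Laurent monomials in $\Delta$ defines a filtration on
the rational functions, and on the differential forms, with poles along
$\Delta$. For every M-convex weight we describe this filtration by valuations,
and we give a monomial basis and a combinatorial formula for its Poincar\'e
series. M-convexity is also necessary for the description by valuations to hold
universally. The two-variable formula of Horiuchi and Terao is thereby extended
to differential forms and refined to a formula in infinitely many variables. We
deduce Y.~Wang's vanishing conjecture for logarithmic forms on wonderful
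models, in every characteristic and for all Schur functors. This extends the
vanishing theorem of Eur, Fink and Larson for nef line bundles.

\noindent
{\it Mathematics Subject Classification (2020): 52C35, 13D40, 05B35, 14F17}
\end{abstract}

\section{Introduction and main results}

Fix a field $\bK$ of any characteristic and a $\bK$-vector space $V$ of
dimension $\ell\ge1$, with ring of polynomial functions $S$. Let
$\Delta=(\alpha_1,\dots,\alpha_n)$ be nonzero linear forms spanning $V^*$. Some
of them may be proportional. Horiuchi and Terao \cite{HT} filtered
$R(\Delta)=S[\alpha_1^{-1},\dots,\alpha_n^{-1}]$ by the degrees of numerators
and denominators, and computed the resulting Poincar\'e series. We consider more
general filtrations, and we admit anticommuting variables. So let $U$ be a second
vector space, spanned by nonzero vectors $\alpha_{n+1},\dots,\alpha_m$, and put
\[
R:=R(\Delta)\otimes{\textstyle\bigwedge}U .
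\]
For $U=0$ this is $R(\Delta)$. For $U=V^*$ and $\alpha_{n+i}=d\alpha_i$ it is
the algebra of differential forms on the complement of the arrangement
$\A(\Delta)=\{\ker\alpha_i\mid i\le n\}$.

Put $E_0=\{1,\dots,n\}$, $E_1=\{n+1,\dots,m\}$ and $E=E_0\cup E_1$. An
{\bf exponent} is an element $a$ of $\Z^{E_0}\times\{0,1\}^{E_1}$. We write
$\alpha^a=\alpha_1^{a_1}\cdots\alpha_m^{a_m}\in R$, $|a|=\sum a_i$ and
$a_i^{\pm}=\max(\pm a_i,0)$. The unit vectors of $\Z^E$ are $e_i$, and
$\one_F=\sum_{i\in F}e_i$. For $F\subseteq E$, let
$\spn F\subseteq V^*\oplus U$ be the span of the $\alpha_i$ with $i\in F$. We
call $F$ a {\bf flat} if $\alpha_i\notin\spn F$ for all $i\notin F$. For
$u\in\RR^E$ we abbreviate $\spn{\{j\mid u_j>c\}}$ to $\spn{u>c}$, and similarly
with $\ge$.

\begin{definition}
A {\bf weight} is a function $\nu:\Z^E\to\RR\cup\{\infty\}$ whose domain
$\dom\nu=\{a\mid\nu(a)<\infty\}$ is a nonempty finite set of exponents. Let
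$R_{\le r}$ and $R_{<r}$ be the spans of the $\alpha^a$ with $\nu(a)\le r$ and
with $\nu(a)<r$. Put
\[
\deg_\nu f:=\inf\{r\mid f\in R_{\le r}\},\qquad
\Poin(R,\nu,t):=\sum_{r\in\RR}\dim(R_{\le r}/R_{<r})\,t^r .
\]
A function $\nu:\Z^E\to\RR\cup\{\infty\}$ is {\bf M-convex} \cite{Mur} if,
whenever $a,b\in\dom\nu$ and $a_i>b_i$, there is $j$ with $a_j<b_j$ and
\[
\nu(a-e_i+e_j)+\nu(b+e_i-e_j)\le\nu(a)+\nu(b).
\]
A nonempty set $P$ is M-convex if the function equal to $0$ on $P$ and to
$\infty$ elsewhere is.
\end{definition}

For instance, if $U=0$ and the $\phi_i$ are convex, then $\sum\phi_i(a_i)$ is
M-convex on the intersection of a box with a hyperplane $|a|=d$. In degree $d$,
the filtration of \cite{HT} is given by $\nu(a)=|a^-|$ on large boxes.

The {\bf Bergman fan} is
\[
\Sigma:=\{u\in\RR^E\mid\alpha_i\notin\spn{u>u_i}\text{ for all }i\in E\}.
\]
For $u\in\Sigma$ and $0\ne g\in S\otimes\bigwedge U$, let $v_u(g)$ be the
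largest $c$ such that $g$ is a linear combination of monomials $\alpha^a$ with
$a\ge0$ and $u\cdot a\ge c$. Put $v_u(g/h)=v_u(g)-v_u(h)$ for $0\ne h\in S$, and
$v_u(0)=\infty$. If $F\subseteq E_0$ is a flat, then $v_{\one_F}$ is the order
of vanishing along $\bigcap_{i\in F}\ker\alpha_i$.

\begin{definition}\label{standard}
Let $\nu$ be M-convex, $a\in\dom\nu$ and $I=\{i\in E_1\mid a_i=1\}$. Denote by
$\Sigma(\nu,a)$ the set of $u\in\RR^E$ such that
\begin{enumerate}
\item[(S1)] $u\in\Sigma$;
\item[(S2)] $\alpha_i\notin\spn{u>u_i}+\spn{I\setminus\{i\}}$ for all $i\in I$;
\item[(S3)] $u_i-u_j\le\nu(a-e_i+e_j)-\nu(a)$ for all $i,j\in E$.
\end{enumerate}
We call $a$ {\bf $\nu$-standard} if $\Sigma(\nu,a)\neq\emptyset$.
\end{definition}

This notion involves only $\nu$ and the matroid of
$(\alpha_1,\dots,\alpha_m)$. Put $\nu_*(u)=\min_a(\nu(a)+u\cdot a)$. Call $\nu$
{\bf injective} if it is injective on its domain. A {\bf refinement} of $\nu$ is
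an injective M-convex weight $\nu'$ with the same domain such that
$\nu(a)<\nu(b)$ implies $\nu'(a)<\nu'(b)$. If $\nu$ is M-convex, adding a small
generic linear function gives a refinement. The main result is

\begin{theorem}\label{main}
Let $\nu$ be an M-convex weight and $\nu'$ a refinement of $\nu$.

{\rm(1)} For every $f\in R$,
\begin{equation}\label{degree}
\deg_\nu f=\sup_{u\in\Sigma}\bigl(\nu_*(u)-v_u(f)\bigr).
\end{equation}

{\rm(2)} For every $r$, the $\alpha^a$ such that $a$ is $\nu'$-standard and
$\nu(a)\le r$ form a basis of $R_{\le r}$. Hence
\[
\Poin(R,\nu,t)=\sum_{a\ \nu'\text{-standard}}t^{\nu(a)},
\]
and this series depends only on $\nu$ and the matroid.
\end{theorem}

The hypothesis is the right one for (\ref{degree}):

\begin{theorem}\label{converse}
Let $U=0$, and let $\nu$ be a weight such that $|a|$ is constant on $\dom\nu$.
Suppose that {\rm(\ref{degree})} holds for $\nu+w$, for every linear function $w$
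and every family $\Delta$ of $n$ forms. Then $\nu$ is M-convex.
\end{theorem}

We make Theorem \ref{main} explicit in two cases. First put
$\theta_i=d\alpha_i/\alpha_i$. Let $\Omega^{p,k}_q$ be the span of the $k$-forms
$g^{-1}\omega\wedge\theta_{i_1}\wedge\dots\wedge\theta_{i_r}$ ($r\ge0$), where
$g$ is a product of at most $q$ members of $\Delta$ and $\omega$ is a polynomial
form of degree at most $p$. Here $x$ and $dx$ both have degree one for
$x\in V^*$, and the span is $0$ if $p$ or $q$ is negative. Put
$\overline\Omega{}^{p,k}_q=
\Omega^{p,k}_q/(\Omega^{p-1,k}_q+\Omega^{p,k}_{q-1})$, and let
$\Poin(\A(\Delta),\cdot)$ be the Poincar\'e polynomial
\cite[Definition 2.48]{OT}.

\begin{theorem}\label{forms}
Over any field,
\[
\sum_{p,q,k}\dim\overline\Omega{}^{p,k}_q\,s^pt^qy^k=
\left(\frac{1+sy}{1-s}\right)^{\ell}
\Poin\left(\A(\Delta),\ \frac{(t+y)(1-s)}{(1-t)(1+sy)}\right).
\]
\end{theorem}

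The formula remains true if $\Delta$ does not span $V^*$, since each additional
coordinate multiplies both sides by $(1+sy)/(1-s)$. At $y=0$ it is the main
theorem of \cite{HT}.

Next let $U=0$. Write $a\preceq b$ if $\sum\phi(a_i)\le\sum\phi(b_i)$ for all
convex $\phi:\Z\to\RR$. On weakly decreasing vectors $\lambda\in\Z^n$ this is
the dominance order. Let $R_\lambda$ be the span of the $\alpha^a$ with
$a\preceq\lambda$, and put
$\overline R_\lambda=R_\lambda/\sum_{\mu\prec\lambda}R_\mu$. By a {\bf chain} we
mean a weakly increasing sequence of flats $(F_k)_{k\in\Z}$ with
$F_k=\emptyset$ for $k\ll0$ and $F_k=E$ for $k\gg0$. Let $N_k$ be the matroid on
$F_k\setminus F_{k-1}$ given by the images of the $\alpha_i$ modulo
$\spn{F_{k-1}}$. Let $n_k$ be its size, $r_k$ its rank and $T(N_k;\cdot,\cdot)$
its Tutte polynomial.

\begin{theorem}\label{dominance}
The monomials $\alpha^a$ such that
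\begin{equation}\label{universal}
\alpha_i\notin\bigl\langle\{j\mid a_j\le a_i-2\}\cup
\{j<i\mid a_j=a_i-1\}\bigr\rangle\quad\text{for all }i
\end{equation}
form a basis of $R(\Delta)$, and those with $a\preceq\lambda$ form a basis of
$R_\lambda$. In variables $z_k$ $(k\in\Z)$,
\[
\sum_\lambda\dim\overline R_\lambda\;z_{\lambda_1}\cdots z_{\lambda_n}
=\sum_{\text{\rm chains}}\ \prod_{k\in\Z}
z_k^{r_k}z_{k+1}^{n_k-r_k}\,T\!\left(N_k;1,\frac{z_k}{z_{k+1}}\right).
\]
\end{theorem}

So a single basis serves all the weights $\sum\phi(a_i)$ with $\phi$ convex. The
series of \cite{HT} is the specialization $z_k=s^k$, $z_{-k}=t^k$ $(k\ge0)$.

Finally, let $M\subseteq\PP(V)$ be the complement of the hyperplanes. The
{\bf wonderful model} $W$ is the closure of $M$ under the embedding
$(\alpha_i/\alpha_j)_{i<j\le n}:M\to(\PP^1)^{\binom n2}$. It is smooth, and
$D=W\setminus M$ is a simple normal crossing divisor (see \cite{DP} and
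\cite[\S1]{EFL}). For a finite M-convex set $P\subset\Z^n$, let $\cL_P$ be the
line bundle on $W$ generated by the $\alpha^a$ with $a\in P$. These bundles are
the restrictions to $W$ of the nef line bundles on the permutohedral variety.
Let ${\mathbf S}_\lambda$ be the Schur functor of a partition $\lambda$,
normalized so that ${\mathbf S}_{(p)}=\operatorname{Sym}^p$ and
${\mathbf S}_{(1^p)}=\bigwedge^p$.

\begin{theorem}\label{vanishing}
Over any field, for all $P$ and $\lambda$,
\[
H^q\bigl(W,\ {\mathbf S}_\lambda(\Omega^1_W(\log D))\otimes\cL_P\bigr)=0
\qquad(q>0).
\]
In particular $H^q(W,\Omega^p_W(\log D)\otimes\cL_P)=0$ for all $p\ge0$ and
$q>0$.
\end{theorem}

\begin{example}
(1) Let $\Delta=(x_1,x_2,x_1+x_2)$. The series of Theorem \ref{forms} is
\[
\frac{(1+y)(1-st)}{(1-s)(1-t)}
\left(\frac{1+sy}{1-s}+2\,\frac{t+y}{1-t}\right).
\]
At $t=0$ the coefficient of $y$ is $(3-s)/(1-s)^2$. Indeed
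$\theta_1,\theta_2,\theta_3$ generate an $S$-module with the one relation
$\alpha_1\theta_1+\alpha_2\theta_2=\alpha_3\theta_3$. The series of Theorem
\ref{dominance} is
\[
\sum_k\bigl(z_k^3+2z_k^2z_{k+1}\bigr)
+3\sum_{k<h}z_k\bigl(z_h^2+z_hz_{h+1}\bigr).
\]

(2) Take $\bK={\mathbb Q}$ and six pairwise nonproportional forms in $x_1,x_2$.
The span of $\alpha_1\alpha_2$, $\alpha_3\alpha_4$, $\alpha_5\alpha_6$ has
dimension three in general, but dimension two for the pairs $x_1\pm x_2$,
$x_1\pm2x_2$, $x_1\pm3x_2$. The three exponents are all the lattice points of a
triangle. So ordinary convexity does not make the Poincar\'e series
combinatorial.

(3) For four points on $\PP^1$ the dual of $\Omega^1(\log D)$ is $\cO(-2)$. So
Theorem \ref{vanishing} does not extend to logarithmic vector fields.
\end{example}

\begin{remark}
The following cases and ideas come from earlier work.

(1) Theorem \ref{forms} at $s=y=0$ is due to Terao \cite{Ter}, and to Proudfoot
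and Speyer \cite{PS} in arbitrary characteristic. The algebra generated by the
$1/\alpha_i$ and the $\theta_i$, which corresponds to $s=0$, was studied by Kriz
\cite{Kri}. A Gr\"obner basis for the related bigraded ring of the graph of the
reciprocal plane is given in \cite{FSW}. The part of Theorem \ref{dominance}
involving only $z_0$ and $z_1$ is the known Hilbert series of the span of the
squarefree products; see \cite{Ber}. Analogues of that span for differential
forms are treated in \cite{RTW,CL}.

(2) The strongest earlier result we know is that of Eur, Fink and Larson
\cite[Theorem A]{EFL}. It shows that $\cL_P$ has no higher cohomology and that
its sections are spanned by monomials. This gives (\ref{degree}) and the
combinatorial invariance when $U=0$ and $\nu$ is constant on its domain. For
$U=0$ and weights linear on their domain, Definition \ref{standard} corresponds
to their tropical initial degenerations. Theorem \ref{main} adds all nonlinear
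M-convex weights, whose sublevel sets need not be M-convex, and anticommuting
variables. Our proofs do not use their theorem.

(3) The last assertion of Theorem \ref{vanishing} was conjectured by Wang
\cite[\S1.2]{Wan}, who proved that the Euler characteristic is nonnegative. It
was known for $p=0$ \cite{EFL} and when $P$ is a point \cite{Liu}. According to
\cite{Wan}, work of Larson also gives it in characteristic zero when $P$ is a
realizable polymatroid.

(4) Lemma \ref{connected} is an instance of tropical convexity \cite{DS}, which
Wang applied to similar sets. Our proof of linear independence is the tropical
independence argument of \cite{JP}. Cutting by a general fibre, as in Section 4,
is in the spirit of Brion \cite{Bri}.
\end{remark}

\section{The valuations $v_u$ and the sets $\Sigma(\nu,a)$}

We use the following standard facts. For (1), (2) and (4) see
\cite[Theorems 6.26, 6.30 and 4.22]{Mur}. For (3) see \cite[Chapter 4]{Mur} and
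\cite[\S17]{Fuj}. Statement (4) is Edmonds' intersection theorem.

\begin{proposition}\label{facts}
{\rm(1)} A point $a\in\dom\nu$ minimizes an M-convex function $\nu$ if and only
if $\nu(a)\le\nu(a-e_i+e_j)$ for all $i,j$.

{\rm(2)} A weight $\nu$ is M-convex if and only if the minimizers of $\nu+w$
form an M-convex set for every linear $w$.

{\rm(3)} The finite M-convex sets are the sets of lattice points of the lattice
polytopes all of whose edges are parallel to vectors $e_i-e_j$. They are closed
under Minkowski sums. For any ordering of the coordinates, such a set has a
point minimizing all the partial sums $a_1+\dots+a_k$ at once.

{\rm(4)} If $P$ and $Q$ are M-convex sets, then
$\conv P\cap\conv Q=\conv(P\cap Q)$.
\end{proposition}

Adding a linear function or restricting to a box clearly preserves M-convexity.
By (1), condition (S3) says that $a$ minimizes $b\mapsto\nu(b)+u\cdot b$.

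\begin{lemma}\label{split}
Let $\rho:E\to E_0$ be the identity on $E_0$, and put
$(\rho_*a)_h=\sum_{\rho(j)=h}a_j$. If $\nu_0$ is M-convex on $\Z^{E_0}$, then
$a\mapsto\nu_0(\rho_*a)$, restricted to exponents, is M-convex.
\end{lemma}

\begin{proof}
Let $a_i>b_i$. If some $j$ with $\rho(j)=\rho(i)$ has $a_j<b_j$, use this $j$;
the exchange leaves $\rho_*a$ and $\rho_*b$ unchanged. Otherwise
$(\rho_*a)_{\rho(i)}>(\rho_*b)_{\rho(i)}$. The exchange property of $\nu_0$ then
provides $h$ with $(\rho_*a)_h<(\rho_*b)_h$, and we use any
$j\in\rho^{-1}(h)$ with $a_j<b_j$. The new vectors lie coordinatewise between
$a$ and $b$, so they are exponents.
\end{proof}

Call $B\subseteq E$ a {\bf basis} if $(\alpha_j)_{j\in B}$ is a basis of
$V^*\oplus U$, and then write $\alpha_i=\sum_{j\in B}c_{ij}\alpha_j$. For
$w\in\RR^E$, say that $B$ is {\bf $w$-adapted} if $c_{ij}\ne0$ implies
$w_j\ge w_i$. Equivalently, the images of the $\alpha_j$, $j\in B$, in the
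quotients $\spn{w\ge w_j}/\spn{w>w_j}$ form a basis of
$\bigoplus_c\spn{w\ge c}/\spn{w>c}$. Adapted bases therefore exist. The set of
$u\in\Sigma$ for which $B$ is $u$-adapted is
\[
\Sigma_B:=\bigl\{u\mid u_i=\min\{u_j\mid c_{ij}\ne0\}
\text{ for all }i\bigr\},
\]
so $\Sigma=\bigcup_B\Sigma_B$.

\begin{lemma}\label{adapted}
Let $w\in\RR^E$.

{\rm(1)} A set $I$ lies in a $w$-adapted basis if and only if
$\alpha_i\notin\spn{w>w_i}+\spn{I\setminus\{i\}}$ for all $i\in I$.

{\rm(2)} Put $\hat w_i=\max\{c\mid\alpha_i\in\spn{w\ge c}\}$. Then $\hat w$ is
the least element of $\Sigma$ which is $\ge w$. If $B$ is $w$-adapted, then
$\hat w\in\Sigma_B$ and $\hat w=w$ on $B$.
\end{lemma}

\begin{proof}
(1) If $I\subseteq B$ and $B$ is adapted, the sum lies in
$\spn{B\setminus\{i\}}$. Conversely, the condition makes the images of the
$\alpha_i$, $i\in I$, in the graded space independent, and we can extend them to
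a basis.

(2) For adapted $B$ we have $\hat w_i=\min\{w_j\mid c_{ij}\ne0\}$. This gives
$\hat w\ge w$ and the last sentence. If $u\ge w$ and $u_i<\hat w_i$, then
$\alpha_i\in\spn{w\ge\hat w_i}\subseteq\spn{u>u_i}$, so $u\notin\Sigma$.
\end{proof}

Let $u\in\Sigma_B$. The nonnegative monomials in $(\alpha_j)_{j\in B}$ form a
basis of $S\otimes\bigwedge U$. Each $\alpha^a$ with $a\ge0$ expands into such
monomials $\alpha^b$ with $u\cdot b\ge u\cdot a$. Hence $v_u(g)$ is the least
value of $u\cdot b$ among the monomials $\alpha^b$ in the expansion of $g$. It
follows that $v_u$ is a valuation on the field $\bK(V)$ and is well defined on
$\bK(V)\otimes\bigwedge U$. Moreover
\[
v_u(\alpha_i)=u_i,\qquad v_u(f+g)\ge\min(v_u(f),v_u(g)),\qquad
v_u(hf)=v_u(h)+v_u(f)
\]
for $h\in\bK(V)$. It also follows that, for $f\ne0$, the set $\Sigma$ is a finite
union of closed polyhedral cones on each of which $u\mapsto v_u(f)$ is linear.
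In particular this function is continuous.

Fix $u\in\Sigma$, and let $\bar\alpha_i\ne0$ be the image of $\alpha_i$ in
$\spn{u\ge u_i}/\spn{u>u_i}$. The $\bar\alpha_i$ form a new family of the kind
we are studying. Denote the objects attached to it by $\bar R$, $\bar\Sigma$ and
$\bar v$. Its bases are the $u$-adapted bases, and in such a basis
$\bar\alpha_i=\sum_{j:\,u_j=u_i}c_{ij}\bar\alpha_j$. Thus $\bar R$ is the
associated graded algebra of $R$ with respect to $v_u$. The class
$\ini_uf\in\bar R$ of $f\ne0$ is obtained by keeping the terms of least value in
the numerator and the denominator. For an exponent $a$ we have
$v_u(\alpha^a)\ge u\cdot a$, and
\begin{equation}\label{equality}
v_u(\alpha^a)=u\cdot a\iff\bar\alpha^a\ne0\iff\text{(S2) holds}
\end{equation}
by Lemma \ref{adapted}(1). In that case $\ini_u\alpha^a=\bar\alpha^a$.

\begin{lemma}\label{local}
Let $0\ne f\in R$ and $\delta\in\bar\Sigma$. For all small $\epsilon>0$ we have
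$u+\epsilon\delta\in\Sigma$ and
\[
v_{u+\epsilon\delta}(f)=v_u(f)+\epsilon\,\bar v_\delta(\ini_uf).
\]
\end{lemma}

\begin{proof}
Choose $B$ with $\delta\in\bar\Sigma_B$. Then $u\in\Sigma_B$, and
$\delta_i=\min\{\delta_j\mid c_{ij}\ne0,\ u_j=u_i\}$. Hence
$u+\epsilon\delta\in\Sigma_B$ for small $\epsilon$. Expand the numerator and the
denominator of $f$ in the basis $B$. For small $\epsilon$, minimizing
$(u+\epsilon\delta)\cdot b$ over their monomials amounts to minimizing first
$u\cdot b$ and then $\delta\cdot b$.
\end{proof}

\begin{lemma}\label{connected}
If $\Sigma(\nu,a)$ is nonempty, it is connected.
\end{lemma}

\begin{proof}
The set is stable under adding constants. We claim that it is stable under the
coordinatewise minimum $x=\min(u,u')$. Fix $i$ and suppose, by symmetry, that
$x_i=u_i$. Then $\spn{x>x_i}\subseteq\spn{u>u_i}$, which gives (S1) and (S2) at
$i$. Also $x_j-x_i\le u_j-u_i$ for all $j$, which gives (S3). Now the path
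$c\mapsto\min(u+c\one_E,u')$ stays in $\Sigma(\nu,a)$. It equals $u+c\one_E$ for
$c\ll0$ and $u'$ for $c\gg0$.
\end{proof}

\section{A basis for $R_{\le r}$}

We begin with the case in which $\dom\nu$ is one point.

\begin{lemma}\label{point}
Let $a$ be an exponent and $f\in R$. If $v_u(f)\ge u\cdot a$ for all
$u\in\Sigma$, then $f\in\bK\alpha^a$.
\end{lemma}

\begin{proof}
Dividing by $\prod_{i\le n}\alpha_i^{a_i}$, we may assume $a=\one_I$ with
$I\subseteq E_1$. For $i\le n$, take $u=\one_F$, where $F$ is the flat spanned
by $i$. This shows that $f$ has no pole along $\ker\alpha_i$. Hence
$f\in S\otimes\bigwedge U$. Taking $u=-\one_{E_0}$ gives $f\in\bigwedge U$.
Taking $u=-\one_{E_1}$ shows that all terms of $f$ have degree at most $|I|$.
Finally take $u=\one_F$, where $F$ is the flat spanned by $I$. Then every term
of $f$ in an adapted basis has at least $|I|$ factors from $\spn I$. So
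$f\in\bigwedge^{|I|}\spn I=\bK\alpha^a$.
\end{proof}

In the next three statements $\nu$ is an injective M-convex weight, and
$\Phi(f)$ denotes the right-hand side of (\ref{degree}). Clearly
\begin{equation}\label{easy}
\Phi(f+g)\le\max(\Phi(f),\Phi(g))\quad\text{and}\quad
\Phi(\alpha^a)\le\nu(a).
\end{equation}
If $f\ne0$ and $\Phi(f)<\infty$, the supremum is attained, because
$\nu_*(u)-v_u(f)$ is affine on each of finitely many closed polyhedra covering
$\Sigma$.

\begin{lemma}\label{initial}
Let $f\ne0$ and $\Phi(f)<\infty$, and let $u$ attain the supremum. Then there are
$a\in\dom\nu$ and $c\in\bK^\times$ such that
\[
\nu(a)=\Phi(f),\qquad u\in\Sigma(\nu,a),\qquad
v_u(f-c\alpha^a)>u\cdot a .
\]
\end{lemma}

\begin{proof}
Let $P$ be the M-convex set of minimizers of $\nu(b)+u\cdot b$. For small
$\epsilon>0$ we have
$\nu_*(u+\epsilon\delta)=\nu_*(u)+\epsilon\min_{b\in P}\delta\cdot b$. So Lemma
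\ref{local} and the maximality of $u$ give
\begin{equation}\label{first}
\bar v_\delta(\ini_uf)\ge\min_{b\in P}\delta\cdot b\qquad
(\delta\in\bar\Sigma).
\end{equation}

Let $\Gamma$ be the set of values $u_i$, and let $\pi:\RR^E\to\RR^\Gamma$ sum
the coordinates over each level set of $u$. The algebra $\bar R$ is graded by
$\Z^\Gamma$, with $\bar\alpha^b$ in degree $\pi(b)$. Let $g\ne0$ be a
homogeneous component of $\ini_uf$, of degree $\kappa$. For
$\gamma\in\RR^\Gamma$ and $\delta\in\bar\Sigma$, put
$\delta'_i=\delta_i+\gamma_{u_i}$. Then $\delta'\in\bar\Sigma$, since each
$\bar\alpha_i$ is expanded within its own level. By (\ref{first}),
\[
\bar v_\delta(g)+\gamma\cdot\kappa=\bar v_{\delta'}(g)\ge
\bar v_{\delta'}(\ini_uf)\ge
\min_{b\in P}\bigl(\delta\cdot b+\gamma\cdot\pi(b)\bigr).
\]
Subtract $\gamma\cdot\kappa$ and take the supremum over $\gamma$. Linear
programming duality shows that $Y=\{x\in\conv P\mid\pi(x)=\kappa\}$ is nonempty
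and that
\begin{equation}\label{second}
\bar v_\delta(g)\ge\min_{x\in Y}\delta\cdot x\qquad(\delta\in\bar\Sigma).
\end{equation}

Intersect $\pi^{-1}(\kappa)$ with an integral box containing $P$. The result is
the convex hull of an M-convex set. So by Proposition \ref{facts}(4), $Y$ is the
convex hull of the points $b\in P$ with $\pi(b)=\kappa$. Each such point has
$u\cdot b=v_u(f)$, and hence $\nu(b)=\nu_*(u)-v_u(f)=\Phi(f)$. Since $\nu$ is
injective, $Y$ is a single exponent $a$, and $a$ does not depend on the
component $g$. Thus $g=\ini_uf$.

Now apply Lemma \ref{point} to the family $\bar\alpha$. By (\ref{second}) we get
$\ini_uf=c\bar\alpha^a$. This element is nonzero, so $c\ne0$, and (S2) holds by
(\ref{equality}). Condition (S3) holds because $a\in P$. Finally, $f$ and
$c\alpha^a$ have the same value $u\cdot a$ and the same initial form.
\end{proof}

The coefficient $c$ was found at one point $u$. Connectedness shows that it works
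everywhere.

\begin{lemma}\label{descent}
In Lemma \ref{initial} we have $\Phi(f-c\alpha^a)<\Phi(f)$.
\end{lemma}

\begin{proof}
Put $g=f-c\alpha^a$. By (\ref{easy}), $\Phi(g)\le\nu(a)$. Suppose that equality
holds, and let $Z$ be the nonempty closed set of points of $\Sigma$ attaining the
supremum for $g$. By Lemma \ref{initial} and the injectivity of $\nu$, we have
$Z\subseteq\Sigma(\nu,a)$. For $x\in\Sigma(\nu,a)$ we have
$\nu_*(x)=\nu(a)+x\cdot a$ and $v_x(\alpha^a)=x\cdot a$. Therefore
\[
Z=\{x\in\Sigma(\nu,a)\mid v_x(g)=x\cdot a\}.
\]
Let $x\in Z$. By Lemma \ref{initial}, $g=c'\alpha^a+h$ with $c'\ne0$ and
$v_x(h)>x\cdot a$. By continuity, all $x'\in\Sigma(\nu,a)$ near $x$ satisfy
$v_{x'}(h)>x'\cdot a=v_{x'}(\alpha^a)$, and so belong to $Z$. Thus $Z$ is open
and closed in $\Sigma(\nu,a)$. By Lemma \ref{connected}, $Z=\Sigma(\nu,a)$. But
$u\notin Z$, a contradiction.
\end{proof}

\begin{proposition}\label{injective}
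We have $\deg_\nu f=\Phi(f)$ for all $f\in R$. The $\alpha^a$ with $a$
$\nu$-standard and $\nu(a)\le r$ form a basis of $R_{\le r}$.
\end{proposition}

\begin{proof}
By (\ref{easy}), $\Phi(f)\le\deg_\nu f$. Suppose $\Phi(f)\le r$, and apply Lemma
\ref{descent} repeatedly. As long as the remainder is nonzero, its value of
$\Phi$ lies in the finite set $\nu(\dom\nu)$ and strictly decreases. So we reach
$0$, and $f$ is a combination of standard monomials with $\nu(a)\le r$. This
proves the equality and the spanning property.

Consider a nontrivial combination of standard monomials. Among the exponents
occurring in it, let $a$ have the largest weight, and choose
$u\in\Sigma(\nu,a)$. Every other exponent $b$ which occurs satisfies
\[
v_u(\alpha^b)\ge u\cdot b\ge u\cdot a+\nu(a)-\nu(b)>u\cdot a=v_u(\alpha^a).
\]
So the combination is nonzero.
\end{proof}

\begin{corollary}\label{infinite}
The second assertion of Proposition \ref{injective} also holds for an injective
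M-convex function $\nu$ on an infinite set of exponents, provided that each set
$\{a\mid\nu(a)\le r\}$ is finite.
\end{corollary}

\begin{proof}
Restrict $\nu$ to a box containing all the $a-e_i+e_j$ with $\nu(a)\le r$. This
changes neither $R_{\le r}$ nor the conditions (S1)--(S3) for these $a$.
\end{proof}

\section{Sheaves on the wonderful model}

Fix $\rho:E\to E_0$ as in Lemma \ref{split}, and a finite M-convex set
$P\subset\Z^{E_0}$. Inside the constant sheaf $\bK(V)\otimes\bigwedge U$ on $W$,
let $\cE$ be the $\cO_W$-module generated by the
$\alpha_j/\alpha_{\rho(j)}$, $j\in E_1$. Let $\cF_P$ be the $\cO_W$-module
generated by the $\alpha^a$ with $a$ in the set
\[
\widetilde P:=\{\text{exponents }a\mid\rho_*a\in P\},
\]
which is M-convex by Lemma \ref{split}.

These sheaves are locally free. To see this, let $x\in W$. Each ratio
$\alpha_i/\alpha_j$ $(i,j\le n)$ is a morphism to $\PP^1$. So we can renumber
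$E_0$ in such a way that $\alpha_i/\alpha_j$ is regular at $x$ for $i<j$. If
$a\in P$ minimizes all partial sums, then $\alpha^a$ generates $\cL_P$ at $x$.
Choose a basis $(\alpha_h)_{h\in B}$ of $U$ such that each $\alpha_j$,
$j\in E_1$, is a combination of members with $\rho(h)\le\rho(j)$. Then
\[
\frac{\alpha_j}{\alpha_{\rho(j)}}=\sum_{h\in B}c_{jh}\,
\frac{\alpha_{\rho(h)}}{\alpha_{\rho(j)}}\cdot
\frac{\alpha_h}{\alpha_{\rho(h)}},
\]
and the coefficients are regular at $x$. So the $\alpha_h/\alpha_{\rho(h)}$,
$h\in B$, form a frame of $\cE$ at $x$. Consequently
$\cF_P=(\bigwedge\cE)\otimes\cL_P$.

\begin{proposition}\label{sections}
The space $H^0(W,\cF_P)$ is spanned by the $\alpha^a$ with $a\in\widetilde P$.
\end{proposition}

\begin{proof}
Let $f$ be a global section. Its restriction to the affine variety $M$ shows that
$f\in R$. Let $u\in\Sigma$. Since $W$ is projective, the valuation $v_u$ of
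$\bK(W)\subseteq\bK(V)$ has a centre $x\in W$, so $v_u\ge0$ on $\cO_{W,x}$. As
$f$ is an $\cO_{W,x}$-linear combination of the generators, we get
$v_u(f)\ge\min_{a\in\widetilde P}u\cdot a$.

Let $\nu$ be $0$ on $\widetilde P$ and $\infty$ elsewhere, and let $\nu'$ be a
refinement with $\nu'\le1$ on $\widetilde P$. Then $\nu'_*(u)-v_u(f)\le1$ for
all $u\in\Sigma$. Proposition \ref{injective} gives $\deg_{\nu'}f\le1$, which is
the assertion.
\end{proof}

\begin{proposition}\label{acyclic}
We have $H^q(W,\cF_P)=0$ for $q>0$.
\end{proposition}

\begin{proof}
All the constructions commute with field extension, so we may assume that $\bK$
is infinite. We use induction on $\ell$. If $\ell=1$, then $W$ is a point.

Let $\alpha_i,\alpha_j\in\Delta$ be nonproportional, and put
$Q=P+\{e_i,e_j\}$. Then $Q$ is M-convex and $\cF_Q=\cF_P\otimes\cL_{ij}$, where
$\cL_{ij}$ is the pullback of $\cO(1)$ under $\alpha_i/\alpha_j:W\to\PP^1$. Let
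$W'$ be the fibre over $c\in\bK$, and put $V'=\ker(\alpha_i-c\alpha_j)$. Avoiding
finitely many values of $c$, we may assume that no member of $\Delta$ vanishes on
$V'$ and that $W'$ contains no component of $D$.

As an effective divisor on a smooth variety, $W'$ has no embedded components. So
it is the scheme-theoretic closure of $W'\cap M=\PP(V')\cap M$. In other words,
$W'$ is the wonderful model of $\Delta|_{V'}$. Let $\cF'_Q$ be the sheaf on $W'$
defined by the same $U$, $\rho$ and $Q$. The frames described above restrict to
frames of the same kind on $W'$. Hence $\cF_Q|_{W'}=\cF'_Q$, with monomials
restricting to the corresponding monomials. We obtain an exact sequence
\[
0\longrightarrow\cF_P\xrightarrow{\ \alpha_i-c\alpha_j\ }\cF_Q
\longrightarrow\cF'_Q\longrightarrow0 .
\]
By Proposition \ref{sections} for $W'$, the map
$H^0(W,\cF_Q)\to H^0(W',\cF'_Q)$ is onto. By induction, $\cF'_Q$ has no higher
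cohomology. Therefore
\[
H^q(W,\cF_P)\simeq H^q(W,\cF_P\otimes\cL_{ij})\qquad(q>0).
\]
This is trivially true for proportional $\alpha_i,\alpha_j$ as well, since then
$\cL_{ij}\simeq\cO_W$. It holds for every $P$, so we may iterate it. The bundle
${\mathcal H}=\bigotimes_{i<j}\cL_{ij}$ is ample, and we get
$H^q(W,\cF_P)\simeq H^q(W,\cF_P\otimes{\mathcal H}^{N})$ for all $N\ge0$. The
latter group vanishes for large $N$ by Serre's theorem.
\end{proof}

\section{Proofs}

We now deduce the theorems of Section 1.

\begin{proof}[Proof of Theorem \ref{main}]
Every nonempty set $\{\nu\le r\}$ has the form $\{\nu'\le r'\}$. So (2) follows
from Proposition \ref{injective}. If a weight is changed by at most $\epsilon$ on
its domain, each side of (\ref{degree}) changes by at most $\epsilon$. Since
$\nu$ has arbitrarily close refinements, (1) follows from the same proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
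First take independent forms $\alpha_1,\dots,\alpha_n$. Then $\Sigma=\RR^n$, and
(\ref{degree}) for $f=\alpha^a$ reads
$\nu(a)=\sup_u(\nu_*(u)-u\cdot a)$. So $\nu$ agrees with its convex envelope on
$\Z^n$. Hence, for each linear $w$, the set $P_w$ of minimizers of $\nu+w$
consists of all the lattice points of $\conv P_w$. By Proposition
\ref{facts}(2) and (3), it suffices to show that each edge of $\conv P_w$ is
parallel to some $e_i-e_j$.

After perturbing $w$, we may assume that $\conv P_w$ is this edge. Let $a$ and
$a+b$ be consecutive lattice points on it, and put $r=\min(\nu+w)$. Then $|b|=0$.
Suppose that $k:=|b^+|\ge2$. Take $\ell=2$, with $\alpha_i=x_1$ if $b_i>0$ and
$\alpha_i=x_2$ otherwise. For $f=\alpha^ax_1/x_2$ and $u\in\Sigma$ we have
\[
v_u(f)=u\cdot(a+b/k)\ge\min\bigl(u\cdot a,\ u\cdot(a+b)\bigr)
\ge(\nu+w)_*(u)-r .
\]
So (\ref{degree}) gives $\deg_{\nu+w}f\le r$. But the monomials of weight at most
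$r$ all have the form $\alpha^a(x_1/x_2)^{jk}$ with $j\in\Z$, and $f$ is not in
their span. Thus $k=1$, as required.
\end{proof}

The next two proofs use an elementary observation. Let $\psi_i:\Z\to\RR$ be
convex. Then $a$ minimizes $\sum\psi_i(a_i)$ among the vectors with the same sum
if and only if, for some $c$, each $a_i$ minimizes $\psi_i(k)-ck$. (Take $c$
between the largest left difference and the least right difference at $a$.) When
we apply this to (S3), we may take $c=0$, because $\Sigma(\nu,a)$ is stable under
adding constants.

\begin{proof}[Proof of Theorem \ref{forms}]
Let $U=V^*$ and $\alpha_{n+i}=d\alpha_i$. For $a\in\Z^n$ and $I\subseteq E_0$,
the form $\alpha^a\theta_I=\alpha^a\bigwedge_{i\in I}\theta_i$ is the monomial
with exponent $(a-\one_I,\one_I)$. Since $\Delta$ spans $V^*$ and
$d\alpha_i=\alpha_i\theta_i$, the space $\Omega^{p,k}_q$ is spanned by the
$\alpha^a\theta_I$ with $|a^+|\le p$, $|a^-|\le q$ and $|I|=k$. Put
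\[
J=\{i\mid a_i<0\}\cup\{i\in I\mid a_i=0\},\qquad J^+=\{i\mid a_i>0\},
\]
so that $I\subseteq J\cup J^+$. Call $(a,I)$ {\bf admissible} if
\begin{enumerate}
\item[(A1)] $\alpha_i\notin\spn{\{j\in J\mid j>i\}}$ for all $i\in E_0$;
\item[(A2)] $\alpha_j\notin\spn{J\cup\{1,\dots,j-1\}}$ for all $j\in J^+$.
\end{enumerate}
Choose positive numbers $\sigma_i,\tau_i,\eta_i$ $(i\in E_0)$, linearly
independent over ${\mathbb Q}$, such that $\sigma_i$, $\eta_i$ and
$\tau_i-\eta_i$ increase strictly with $i$. On the pairs with $|a|=d$ define
\[
\nu(a,I)=\sum_i(\sigma_ia_i^++\tau_ia_i^-)+\sum_{i\in I}\eta_i .
\]
By Lemma \ref{split}, this function satisfies the hypotheses of Corollary
\ref{infinite}. We show that the standard pairs are exactly the admissible ones.

{\it Step 1.} We have $\Sigma=\Sigma_0\times\Sigma_0$, where $\Sigma_0$ is the
Bergman fan of $\Delta$. For $(u,u')\in\Sigma$ put $x=u-\eta$. Condition (S3)
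says that $(a,I)$ minimizes $\nu(a,I)+u\cdot a+(u'-u)\cdot\one_I$. After adding a
constant to $(u,u')$, this means that
\begin{equation}\label{box}
-\sigma_i\le u_i\le\tau_i,\qquad u_i=\tau_i\ \text{ if }a_i<0,\qquad
u_i=-\sigma_i\ \text{ if }a_i>0,
\end{equation}
and that $u'_i\le x_i$ for $i\in I$ and $u'_i\ge x_i$ for $i\notin I$.

A point $u'\in\Sigma_0$ satisfying these last inequalities and (S2) exists if and
only if $I$ lies in an $x$-adapted basis of $\Delta$. Indeed, given such a basis,
take $u'=\hat x$ and use Lemma \ref{adapted}. Conversely, suppose $u'$ is given.
If $i\in I$, $j\notin I$ and $x_j>x_i$, then $u'_j>u'_i$. So (S2) implies the
criterion of Lemma \ref{adapted}(1) for $x$.

Thus $(a,I)$ is standard if and only if there is $u\in\Sigma_0$ satisfying
(\ref{box}) such that $I$ lies in a $(u-\eta)$-adapted basis.

{\it Step 2.} Let $u\in\Sigma_0$ satisfy (\ref{box}), and let $B$ be $x$-adapted.
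We claim that $B$ contains every $j$ with $u_j=\tau_j$ or $u_j=-\sigma_j$. As
$u\in\Sigma_0$, it is enough to show that $i\ne j$ and $x_i\ge x_j$ imply
$u_i>u_j$. For $i>j$ this holds because $\eta_i>\eta_j$. For $i<j$ and
$u_j=-\sigma_j$ we have $u_i\ge-\sigma_i>u_j$. The case $i<j$, $u_j=\tau_j$ does
not occur, since then $x_i\le\tau_i-\eta_i<x_j$.

{\it Step 3.} Let $(a,I)$ be standard, and take $u$ and $B\supseteq I$ as in
Step 1. By Step 2, $J\cup J^+\subseteq B$. Suppose that the expansion of some
$\alpha_i$ in $B$ involves only indices $j>i$. These have $x_j\ge x_i$, hence
$u_j>u_i$, which contradicts $u\in\Sigma_0$. This proves (A1). If $j\in J^+$ and
$i<j$, then $x_i\ge-\sigma_i-\eta_i>x_j$, so
$\alpha_i\in\spn{B\setminus\{j\}}$. Since $J\subseteq B\setminus\{j\}$, this
proves (A2).

Conversely, let $(a,I)$ be admissible. Put $w_i=\tau_i$ for $i\in J$ and
$w_i=-\sigma_i$ otherwise, and let $u=\hat w$. Condition (A1) says that
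$\alpha_i\notin\spn{w>\tau_i}$, so $u_i\le\tau_i$ for all $i$, with equality on
$J$. Condition (A2) says that $\alpha_j\notin\spn{w>-\sigma_j}$, so
$u_j=-\sigma_j$ on $J^+$. Hence (\ref{box}) holds. By Step 2, every $x$-adapted
basis contains $J\cup J^+\supseteq I$. So $(a,I)$ is standard.

{\it Step 4.} By Corollary \ref{infinite}, the admissible monomials form a basis
of $R$. Suppose $(a',I')$ occurs in the expansion of $\alpha^a\theta_I$. Then
$|a'|=|a|$ and $|I'|=|I|$ by homogeneity, and $\nu(a',I')\le\nu(a,I)$ for every
choice of the parameters. Letting $\tau_i\to1$ and $\sigma_i,\eta_i\to0$, we get
$|a'^-|\le|a^-|$, and therefore $|a'^+|\le|a^+|$. Hence
$\dim\overline\Omega{}^{p,k}_q$ is the number of admissible pairs with
$|a^+|=p$, $|a^-|=q$ and $|I|=k$.

The sets $J$ satisfying (A1) are the sets containing no broken circuit, so
$\sum_Jz^{|J|}=\Poin(\A(\Delta),z)$ \cite[Chapter 3]{OT}. Fix such a $J$. Each of
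its elements contributes the factor
\[
y+\frac{(1+y)t}{1-t}=\frac{t+y}{1-t}.
\]
Exactly $\ell-|J|$ indices $j$ satisfy
$\alpha_j\notin\spn{J\cup\{1,\dots,j-1\}}$. Each may or may not be put into
$J^+$, and contributes
\[
1+\frac{(1+y)s}{1-s}=\frac{1+sy}{1-s}.
\]
Summing over $J$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominance}]
Let $\phi:\Z\to\RR$ be convex, and let $0<\eta_1<\dots<\eta_n<\epsilon$ be
generic. On $|a|=d$, the function
\[
\nu(a)=\sum_i\bigl(\phi(a_i)+\epsilon a_i^2+\eta_ia_i\bigr)
\]
satisfies the hypotheses of Corollary \ref{infinite}. Put
$\gamma_{i,k}=\phi(k)-\phi(k+1)-\epsilon(2k+1)-\eta_i$. Then
$\gamma_{j,h}>\gamma_{i,k}$ if and only if $h<k$, or $h=k$ and $j<i$.

The exponent $a$ is standard if and only if some $u\in\Sigma$ satisfies
$\gamma_{i,a_i}\le u_i\le\gamma_{i,a_i-1}$ for all $i$. Put
$w_i=\gamma_{i,a_i}$. By Lemma \ref{adapted}(2), we need only test $u=\hat w$. So
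the condition is that $\alpha_i\notin\spn{w>\gamma_{i,a_i-1}}$ for all $i$, which
is (\ref{universal}).

Thus the monomials (\ref{universal}) form a basis. If $\alpha^b$ occurs in the
expansion of $\alpha^a$, then $\nu(b)\le\nu(a)$ for all the functions $\nu$
above. Letting $\epsilon\to0$ gives $b\preceq a$. This proves the first
assertion. It also shows that $\dim\overline R_\lambda$ is the number of
rearrangements of $\lambda$ satisfying (\ref{universal}).

To count these, let $F_k$ be the flat spanned by $\{j\mid a_j\le k\}$. If
(\ref{universal}) holds, each $i\in F_k\setminus F_{k-1}$ has
$a_i\in\{k,k+1\}$. The set $A_k=\{i\in F_k\setminus F_{k-1}\mid a_i=k\}$ spans
$N_k$. By (\ref{universal}), it contains every element of $N_k$ which is spanned
by smaller elements of $A_k$. Conversely, a chain and sets $A_k$ with these two
properties determine a unique $a$ satisfying (\ref{universal}).

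The sets $A_k$ with these properties correspond bijectively to the bases $B$ of
$N_k$: adjoin to $B$ every element spanned by smaller elements of $B$. The number
$e(B)$ of adjoined elements is the external activity of $B$ for the reversed
order, so $\sum_Bz^{e(B)}=T(N_k;1,z)$. The set $F_k\setminus F_{k-1}$ contributes
the factor $z_k^{r_k+e(B)}z_{k+1}^{n_k-r_k-e(B)}$ to
$z_{a_1}\cdots z_{a_n}$. Summing over the bases and the chains gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Write $\Omega=\Omega^1_W(\log D)$. In the charts of \cite[\S1]{DP}, the local
coordinates on $W$ are ratios $\alpha_i/\alpha_j$, and $D$ is a union of
coordinate hyperplanes. Hence $\Omega$ is generated by the forms
$\theta_i-\theta_j$. Take $U=V^*$, $\alpha_{n+i}=d\alpha_i$ and $\rho(n+i)=i$.
The sheaf $\cE$ of Section 4 is then $\cO_W\theta_1\oplus\Omega$; the sum is
direct by contraction with the Euler vector field.

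Taking $k$ copies of these data, with $U=(V^*)^{\oplus k}$, replaces $\cE$ by
$\cE^{\oplus k}$. Each product
\[
{\textstyle\bigwedge^{p_1}}\Omega\otimes\dots\otimes
{\textstyle\bigwedge^{p_k}}\Omega\otimes\cL_P
\]
is a direct summand of $\bigwedge(\cE^{\oplus k})\otimes\cL_P$. So it has no
higher cohomology, by Proposition \ref{acyclic}. This already proves the last
assertion.

By Akin and Buchsbaum \cite{AB}, over any field there is a finite equivariant
resolution $0\to T_r\to\dots\to T_0\to{\mathbf S}_\lambda\to0$ in which each
$T_j$ is a direct sum of tensor products of exterior powers. Apply it to the
vector bundle $\Omega$ and tensor with $\cL_P$. We obtain a finite left
resolution of ${\mathbf S}_\lambda(\Omega)\otimes\cL_P$ by sheaves without higher
cohomology. Splitting it into short exact sequences proves the theorem.
\end{proof}

\end{document}
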